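\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{corfour}{Corollary 4}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{exthree}{Example 3}
\numberwithin{equation}{section}

\title[Ehrhart positivity of Demazure modules]{Ehrhart positivity of Demazure modules and M\"obius transformations of Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

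\begin{document}
\begin{abstract}
Alexandersson and Alhajjar conjectured that the dimension of a stretched Demazure module of type $A$ is a polynomial with nonnegative coefficients. We prove a multivariate strengthening of this for all permutations avoiding $4231$ and $2413$, and for the Schubert varieties cut out of these by one special Schubert condition of the expected codimension. The same positivity holds for intersections of general translates. The proof uses a flow on the coinvariant algebra that preserves Schubert positivity. The conjecture for arbitrary permutations is not settled here.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The dimension of a Demazure module depends polynomially on the highest weight, and the resulting polynomial is the Hilbert polynomial of a Schubert variety. In type $A$ it also counts the lattice points in a union of faces of a Gelfand-Tsetlin polytope \cite{KST}. For an irreducible module, Weyl's formula shows that the coefficients are nonnegative. For other Demazure modules there is no product formula in general, and inclusion-exclusion over the faces introduces signs. We study these coefficients by comparing the $K$-theory of the flag variety with its cohomology in a continuous family of coordinates.

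Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_n)$ be a dominant weight of $GL_n$, and put $t_i\coloneqq\lambda_i-\lambda_{i+1}$. For $w\in S_n$, the dimension of the Demazure module $V_w(\lambda)$ is the value at $(1,\ldots,1)$ of a key polynomial. It is a polynomial in $t_1,\ldots,t_{n-1}$, which we denote by $P_w(\lambda)$. We call a polynomial function of $\lambda$ \emph{positive} if it belongs to $\R_{\ge0}[t_1,\ldots,t_{n-1}]$. Alexandersson-Alhajjar \cite{AA} conjectured that $m\mapsto P_w(m\lambda)$ has nonnegative coefficients for all $w$ and $\lambda$. For a given $w$, this follows if $P_w$ is positive.

Ferroni-Morales-Panova \cite{FMP} proved that order polynomials of skew shapes have nonnegative coefficients, which settles the conjecture for Grassmannians. Jochemko-Menon \cite{JM} extended their result to marked order polytopes, and deduced the conjecture for $312$-avoiding $w$. These are the best results that we know of. Write $\varpi_k\coloneqq(1^k,0^{n-k})$, so that $\varpi_0=0$. Let $\mathcal{T}_n$ be the set of permutations in $S_n$ avoiding the patterns $4231$ and $2413$. We prove two theorems.

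\begin{thmone}[Theorem \ref{t:main}]
Let $w\in\mathcal{T}_n$ and $0\le k\le n-1$. Then $P_w(\lambda-\varpi_k)$ is positive. In particular, the Alexandersson-Alhajjar conjecture holds for $w$ and all $\lambda$.
\end{thmone}

The freedom to subtract $\varpi_k$ can be exchanged for one more Schubert condition. Let $X_w$ be the Schubert variety with respect to the standard flag $F_\bullet$, and $\cL_\lambda$ the line bundle of weight $\lambda$. For $0\le k\le n$, let $a_k$ be the largest and $b_k$ the smallest nonnegative integer such that
\begin{equation}\label{e:ab}
\{1,\ldots,a_k\}\subset\{w(1),\ldots,w(k)\}\subset\{1,\ldots,b_k\}.
\end{equation}

\begin{thmtwo}[Theorem \ref{t:special}]
Let $w\in\mathcal{T}_n$, $1\le k\le n-1$, and $a_k<q\le a_k+b_k-k$. Suppose that
\[Z\coloneqq\{V_\bullet\in X_w\mid \dim(V_k\cap F_q)>a_k\}\]
has the expected codimension $a_k+b_k-k-q+1$ in $X_w$. Then $\chi(Z,\cL_\lambda)$ is positive. In particular, if $Z=X_u$, then the conjecture holds for $u$ and all $\lambda$.
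\end{thmtwo}

\begin{exthree}[Examples \ref{x:class} and \ref{x:special}]
The polynomial $P_w$ is positive in the following cases:
\begin{enumerate}
\item[(i)] $w$ avoids $312$, or $w$ avoids $231$;
\item[(ii)] $w=(m+1,\ldots,n,1,\ldots,m)$, for which $X_w$ is singular if $2\le m\le n-2$;
\item[(iii)] $X_w=\{V_\bullet\mid V_k\cap F_q\ne0\}$ with $k+q\le n$; here $w$ contains $4231$ if $k,q\ge2$.
\end{enumerate}
\end{exthree}

The proofs rest on a cone in the Grothendieck ring of the flag variety. If $x_1,\ldots,x_n$ are the tautological line bundle classes, we evaluate Schubert polynomials in the M\"obius coordinates $(x_i-1)/(s+(1-s)x_i)$ for $0\le s\le1$, and take all products, allowing a different $s$ in each factor. The cone spanned by these products contains the logarithms of the dominant line bundles. We show that the Euler characteristic is nonnegative on it, and that it contains $[\cO_{X_w}]$ for $w\in\mathcal{T}_n$. As the cone is closed under multiplication, we also get the next statement.

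\begin{corfour}[Corollary \ref{c:general}]
Let $w_1,\ldots,w_m\in\mathcal{T}_n$, and let $g_1,\ldots,g_m\in GL_n(\C)$ be general. Then $\chi(g_1X_{w_1}\cap\cdots\cap g_mX_{w_m},\cL_\lambda)$ is positive. This remains true if one of the $X_{w_j}$ is replaced by $Z$ as in Theorem~2.
\end{corfour}

These results fall short of the full conjecture; Remark \ref{r:limit} explains where the method stops. Example 3\,(i) is already known, by \cite{JM} and the symmetry of the Dynkin diagram. Up to conventions, the elements of $\mathcal{T}_n$ are Fourier's triangular permutations \cite{Fou}, whose Demazure modules he described by marked chain polytopes. We have not examined whether the method of \cite{JM} applies to those polytopes, and we do not use them. The generator of our flow is a variant of the operator of Gaetz-Gao \cite{GG} on padded Schubert polynomials, which builds on the work of Hamaker-Pechenik-Speyer-Weigandt \cite{HPSW}.

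Section 2 collects the facts on Schubert varieties that we need. Section 3 introduces the flow and proves a general criterion for positivity. Theorem 1 is proved in Section 4, and Theorem 2 and Corollary 4 in Section 5.

\section{Key polynomials and Schubert varieties}

General references for this section are \cite{Bri,BK,Man}. Let $X$ be the variety of complete flags $V_\bullet$ in $\C^n$. The tautological bundles on $X$ are also written $V_k$. Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\C^n$, and $F_q\coloneqq\langle\epsilon_1,\ldots,\epsilon_q\rangle$. The Schubert variety
\[X_w\coloneqq\{V_\bullet\mid\dim(V_k\cap F_q)\ge\#\{i\le k\mid w(i)\le q\}\text{ for all }k,q\}\]
has dimension $\ell(w)$. Schubert varieties are Cohen-Macaulay, and their scheme-theoretic intersections are reduced \cite[Chapters 2, 3]{BK}.

\begin{thm}[Gasharov-Reiner \cite{GR}]\label{t:GR}
If $w$ avoids $4231$, $35142$, $42513$ and $351624$, then, with the notation \eqref{e:ab},
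\[X_w=\{V_\bullet\mid F_{a_k}\subset V_k\subset F_{b_k}\text{ for all }k\}.\]
\end{thm}

Let $R$ be the quotient of $\R[z_1,\ldots,z_n]$ by the ideal generated by the symmetric polynomials without constant term. The $z_i$ are nilpotent in $R$, so power series in them make sense. The Schubert polynomials $\Sch_v=\Sch_v(z)$, $v\in S_n$, form a basis of $R$. We denote by $R_+$ their nonnegative span, and by $\langle f\rangle$ the coefficient of $\Sch_{w_0}$ in $f\in R$, where $w_0$ is the longest permutation. The divided difference $\partial_m$ sends $\Sch_v$ to $\Sch_{vs_m}$ if $v(m)>v(m+1)$, and to $0$ otherwise.

Sending $z_i$ to $c_1((V_i/V_{i-1})^*)$ identifies $R$ with $H^*(X,\R)$, and $\Sch_{w_0w}$ with $[X_w]$. The cone $R_+$ is closed under multiplication. It contains the elementary and complete symmetric polynomials $e_r(z_1,\ldots,z_k)$ and $h_r(z_1,\ldots,z_k)$. The coefficient of $\Sch_w$ in $f$ equals $\langle\Sch_{w_0w}f\rangle$.

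For $i<j$, let $\tau_{ij}$ be the transposition of $i$ and $j$. We have a Bruhat cover $v\lessdot v\tau_{ij}$ exactly when $v(i)<v(j)$ and no $p$ with $i<p<j$ satisfies $v(i)<v(p)<v(j)$. Monk's rule reads
\begin{equation}\label{e:monk}
(\mu_1z_1+\cdots+\mu_nz_n)\,\Sch_v=\sum_{v\lessdot v\tau_{ij}}(\mu_i-\mu_j)\,\Sch_{v\tau_{ij}}\qquad(\mu\in\R^n).
\end{equation}

The ring $R$ is also isomorphic to $K(X)\otimes\R$, via
\[x_i\coloneqq(1-z_i)^{-1}\longmapsto[(V_i/V_{i-1})^*].\]
Classes of sheaves are always read in $R$ through this second isomorphism. Thus $[\cL_\lambda]=x^\lambda\coloneqq\prod_ix_i^{\lambda_i}$ and $x_1\cdots x_n=1$. Let $\chi\colon R\to\R$ be the Euler characteristic. For a Laurent polynomial $f$ in $x_1,\ldots,x_n$, set $\pi_if\coloneqq(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$. Set $\pi_w\coloneqq\pi_{i_1}\cdots\pi_{i_l}$ for a reduced expression $w=s_{i_1}\cdots s_{i_l}$. The key polynomial $\pi_wx^\lambda$ is the character of $V_w(\lambda)$, and Demazure's formula \cite[Section 3.3]{BK} gives
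\begin{equation}\label{e:demazure}
\chi([\cO_{X_w}]f)=(\pi_wf)(1,\ldots,1),\qquad P_w(\lambda)=\chi([\cO_{X_w}]x^\lambda).
\end{equation}

\begin{lem}\label{l:RR}
Let $\rho\coloneqq(n-1,\ldots,1,0)$. Then $\chi(f)=\langle x^\rho f\rangle$ for all $f\in R$.
\end{lem}

\begin{proof}
We may take $f$ to be a Laurent polynomial in $x$. Since $x_i-x_j=x_ix_j(z_i-z_j)$, we have
\[\pi_{w_0}f=\frac{\sum_{u\in S_n}\operatorname{sgn}(u)\,u(x^\rho f)}{\prod_{i<j}(x_i-x_j)}=(x_1\cdots x_n)^{1-n}\,\partial_{w_0}(x^\rho f)\]
in $\R[[z_1,\ldots,z_n]]$, where $\partial_{w_0}$ acts on the variables $z$. Now put $z=0$ and use \eqref{e:demazure}.
\end{proof}

\section{M\"obius transformations of Schubert polynomials}

For $s\in\R$, the substitution
\[\phi_s\colon z_i\longmapsto\frac{z_i}{1-sz_i}\qquad(1\le i\le n)\]
preserves the symmetric power series without constant term, so it defines a ring automorphism of $R$. We have $\phi_s\phi_{s'}=\phi_{s+s'}$ and $\phi_1(z_i)=x_i-1$. This one-parameter group is generated by the derivation
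\[L\coloneqq\sum_{i=1}^nz_i^2\frac{\partial}{\partial z_i}.\]
For a cover $v\lessdot v\tau_{ij}$, we put
\[d^-\coloneqq\#\{p\mid i<p<j,\ v(p)<v(i)\},\qquad d^+\coloneqq\#\{p\mid i<p<j,\ v(p)>v(j)\},\]
so that $d^-+d^+=j-i-1$. The next lemma is a form of the result of Gaetz-Gao \cite{GG}, whose operator is $\sum_i\rho_iz_i-L$. We include a proof in our conventions.

\begin{lem}\label{l:L}
For all $v\in S_n$, we have $L\Sch_v=\sum_{v\lessdot v\tau_{ij}}(d^--d^+)\,\Sch_{v\tau_{ij}}$ in $R$.
\end{lem}

\begin{proof}
The derivation $L$ commutes with $S_n$, and $L(z_m-z_{m+1})=(z_m+z_{m+1})(z_m-z_{m+1})$. Applying $L$ to $f-s_mf=(z_m-z_{m+1})\partial_mf$, we find
\[\partial_mL=(L+z_m+z_{m+1})\,\partial_m.\]
We use induction on $\ell(v)$. Let $\ell(u)=\ell(v)+1$, let $c$ be the coefficient of $\Sch_u$ in $L\Sch_v$, and choose $m$ with $u(m)>u(m+1)$. Then $c$ is the coefficient of $\Sch_{us_m}$ in $(L+z_m+z_{m+1})\partial_m\Sch_v$.

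If $v(m)<v(m+1)$, then $c=0$. This is the asserted value, because by the lifting property $v\lessdot u$ forces $u=vs_m$, and then $d^-=d^+=0$.

Suppose that $v(m)>v(m+1)$. Then $v\lessdot u$ if and only if $vs_m\lessdot us_m$. If these fail, then $c=0$ by induction and \eqref{e:monk}. Otherwise write $u=v\tau_{ij}$, where $(i,j)\ne(m,m+1)$, and let $\tilde d^\pm$ be the numbers attached to the cover $vs_m\lessdot us_m$. Induction and \eqref{e:monk} give $c=\tilde d^--\tilde d^++\delta$, where $\delta=1$ if $i\in\{m,m+1\}$, $\delta=-1$ if $j\in\{m,m+1\}$, and $\delta=0$ otherwise. In the last case $\tilde d^\pm=d^\pm$. In the other cases, the inequality $v(m)>v(m+1)$ yields
\[
\begin{array}{c|cccc}
 & i=m & i=m+1 & j=m & j=m+1\\ \hline
(\tilde d^-,\tilde d^+) & (d^--1,\,d^+) & (d^-,\,d^++1) & (d^-+1,\,d^+) & (d^-,\,d^+-1).
\end{array}
\]
Each time we get $c=d^--d^+$.
\end{proof}

For $\mu\in\Z^n$ and $s\in\R$, define a linear operator $E_s^\mu$ on $R$ by
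\[E^\mu_s(f)\coloneqq\phi_s(f)\prod_{i=1}^n(1-sz_i)^{-\mu_i}.\]
Since $\phi_s(1-s'z_i)=(1-(s+s')z_i)/(1-sz_i)$, we have $E_s^\mu E_{s'}^\mu=E_{s+s'}^\mu$. Differentiating at $s=0$ shows that $E_s^\mu=\exp(sU_\mu)$ with $U_\mu\coloneqq L+\sum_i\mu_iz_i$. By Lemma \ref{l:L} and \eqref{e:monk},
\begin{equation}\label{e:U}
U_\mu\Sch_v=\sum_{v\lessdot v\tau_{ij}}(\mu_i-\mu_j+d^--d^+)\,\Sch_{v\tau_{ij}}.
\end{equation}

\begin{defi}
Let $\mathcal{A}\subset R$ be the closed convex cone generated by the products
\[\phi_{\sigma_1}(f_1)\cdots\phi_{\sigma_r}(f_r)\qquad(r\ge0,\ \sigma_1,\ldots,\sigma_r\in[0,1],\ f_1,\ldots,f_r\in R_+).\]
\end{defi}

The cone $\mathcal{A}$ is closed under multiplication. In general it is not contained in $R_+$, because of the signs in Lemma \ref{l:L}. The key point is that one monomial corrects all these signs, however large $r$ is.

\begin{prop}\label{p:flow}
Let $\mu\in\Z^n$ satisfy $\mu_i-\mu_j\ge j-i-1$ for all $i<j$. Then $x^\mu\mathcal{A}\subset R_+$.
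\end{prop}

\begin{proof}
Since $d^+\le j-i-1$, all coefficients in \eqref{e:U} are nonnegative. Hence $E_s\coloneqq\exp(sU_\mu)$ preserves $R_+$ for $s\ge0$. Take a generator of $\mathcal{A}$, and order its factors so that $\sigma_1\le\cdots\le\sigma_r$. We have $E_s(fg)=\phi_s(f)E_s(g)$ and $E_1(1)=x^\mu$. Writing $M_f$ for multiplication by $f$, we obtain
\[\phi_{\sigma_1}(f_1)\cdots\phi_{\sigma_r}(f_r)\,x^\mu
=E_{\sigma_1}M_{f_1}E_{\sigma_2-\sigma_1}M_{f_2}\cdots E_{\sigma_r-\sigma_{r-1}}M_{f_r}E_{1-\sigma_r}(1).\]
Every operator on the right preserves $R_+$. As $R_+$ is a closed convex cone, the assertion follows.
\end{proof}

\begin{thm}\label{t:criterion}
Let $\xi\in\mathcal{A}$ and $0\le k\le n-1$. Then $\chi(\xi\,x^{\lambda-\varpi_k})$ is a positive polynomial in $\lambda$.
\end{thm}

\begin{proof}
For $1\le m\le n-1$, put $\theta_m\coloneqq\log(x_1\cdots x_m)$, a nilpotent element of $R$. From $\log x_i=\int_0^1z_i(1-sz_i)^{-1}\,ds$ we get
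\[\theta_m=\int_0^1\phi_s(z_1+\cdots+z_m)\,ds.\]
Since $z_1+\cdots+z_m\in R_+$, this lies in $\mathcal{A}$. Now $x^\lambda=\exp(t_1\theta_1+\cdots+t_{n-1}\theta_{n-1})$ in $R$. By Lemma \ref{l:RR}, the coefficient of $\prod_mt_m^{c_m}$ in $\chi(\xi\,x^{\lambda-\varpi_k})$ is therefore
\[\frac{1}{c_1!\cdots c_{n-1}!}\,\big\langle x^{\rho-\varpi_k}\,\xi\,\theta_1^{c_1}\cdots\theta_{n-1}^{c_{n-1}}\big\rangle.\]
The element $\xi\prod_m\theta_m^{c_m}$ lies in $\mathcal{A}$, and $\mu=\rho-\varpi_k$ satisfies the hypothesis of Proposition \ref{p:flow}. So the coefficient is nonnegative.
\end{proof}

\section{Main result}

\subsection{Statement of the main result}

\begin{thm}\label{t:main}
Let $w\in S_n$ avoid $4231$ and $2413$.
\begin{enumerate}
\item[{\rm(1)}] There are $f,g\in R_+$ such that $[\cO_{X_w}]=\phi_1(f)\,g$. In particular, $[\cO_{X_w}]\in\mathcal{A}$.
\item[{\rm(2)}] The polynomial $P_w(\lambda-\varpi_k)$ is positive for all $0\le k\le n-1$.
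\end{enumerate}
\end{thm}

\begin{ex}\label{x:class}
Each of the patterns $4231$ and $2413$ contains both $312$ and $231$. Hence $\mathcal{T}_n$ contains all $312$-avoiding and all $231$-avoiding permutations. It also contains $(m+1,\ldots,n,1,\ldots,m)$, since every pattern of a cyclic shift of the identity is again a cyclic shift. For $w=3412$ and $w=3142$, the proof below gives
\[[\cO_{X_{3412}}]=(1-x_4)\,z_1,\qquad[\cO_{X_{3142}}]=(1-x_3)(1-x_4)\,(z_1+z_2).\]
\end{ex}

\begin{ex}\label{x:sharp}
One cannot subtract two fundamental weights in part (2). For $w=312$ we have $P_w(\lambda)=\frac12(t_1+1)(t_1+2t_2+2)$, and so
\[P_w(\lambda-\varpi_1-\varpi_2)=\tfrac12t_1(t_1+2t_2-1),\qquad P_w(\lambda-2\varpi_1)=\tfrac12(t_1-1)(t_1+2t_2).\]
\end{ex}

\subsection{Proof of Theorem \ref{t:main}}

Fix $w\in\mathcal{T}_n$, and keep the notation \eqref{e:ab}. We set
\[Y\coloneqq\{V_\bullet\mid F_{a_k}\subset V_k\text{ for all }k\},\qquad Y'\coloneqq\{V_\bullet\mid V_k\subset F_{b_k}\text{ for all }k\}.\]
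Choosing $V_{n-1},V_{n-2},\ldots$ in turn exhibits $Y$ as a tower of projective bundles. Choosing $V_1,V_2,\ldots$ in turn does the same for $Y'$. Thus the inclusions define smooth Schubert varieties, also as schemes, and their codimensions are $\sum_{i=1}^na_{i-1}$ and $\sum_{i=1}^n(n-b_i)$, respectively. Each of $35142$, $42513$ and $351624$ contains $2413$. By Theorem \ref{t:GR}, we have $X_w=Y\cap Y'$, and this intersection is reduced.

\'Ulfarsson-Woo \cite{UW} proved that the varieties in Theorem \ref{t:GR} are local complete intersections. For $w\in\mathcal{T}_n$ we need a global presentation of a particular form. For $1\le j\le n$, put
\[k(j)\coloneqq\max\{k\ge0\mid b_k<j\},\qquad r(j)\coloneqq k(j)-a_{k(j)}.\]
Thus $k(j)+1$ is the first position of $w$ that carries a value $\ge j$.

\begin{lem}\label{l:codim}
The codimension of $X_w$ in $Y$ is $\sum_{j=1}^nr(j)$.
\end{lem}

\begin{proof}
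The codimension of $X_w$ in $X$ is the cardinality of the set $C$ of pairs $p<q$ with $w(p)<w(q)$. Consider three subsets of $C$:
\begin{align*}
A&\coloneqq\{(p,q)\in C\mid\text{all values $\le w(p)$ stand to the left of position $q$}\},\\
B&\coloneqq\{(p,q)\in C\mid\text{all values $\ge w(q)$ stand to the right of position $p$}\},\\
D&\coloneqq\{(p,q)\in C\mid\text{all values $\le w(p)$ stand to the left of all values $\ge w(q)$}\}.
\end{align*}
Fix $q$ and put $j\coloneqq w(q)$. A pair $(p,q)$ lies in $A$, $B$, $D$ if and only if $w(p)\le a_{q-1}$, $p\le k(j)$, $w(p)\le a_{k(j)}$, respectively. Hence
\[|A|=\operatorname{codim}Y,\qquad|B|-|D|=\sum_jr(j).\]
It remains to show that $C=A\cup B$ and $D=A\cap B$.

If $(p,q)\in C\setminus(A\cup B)$, then there are $p'<p$ and $q'>q$ with $w(p')>w(q)$ and $w(q')<w(p)$. The positions $p',p,q,q'$ form the pattern $4231$, which is excluded.

Clearly $D\subset A\cap B$. If $(p,q)\in(A\cap B)\setminus D$, then there are $p'<q'$ with $w(p')\ge w(q)$ and $w(q')\le w(p)$. Membership in $B$ gives $p<p'$, and membership in $A$ gives $q'<q$. The positions $p,p',q',q$ form the pattern $2413$, which is also excluded.
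\end{proof}

\begin{lem}\label{l:Y}
The element $f\coloneqq\prod_{i=1}^n(-z_i)^{a_{i-1}}$ lies in $R_+$, and $[\cO_Y]=\phi_1(f)$.
\end{lem}

\begin{proof}
Put $l(j)\coloneqq\min\{k\mid a_k\ge j\}$. Then $Y$ is the zero scheme of the section $(\epsilon_j)_j$ of $\bigoplus_j\C^n/V_{l(j)}$. This bundle has a filtration in which the line bundle $V_i/V_{i-1}$ occurs $a_{i-1}$ times. Its rank is thus $\operatorname{codim}Y$, and the section is regular. In cohomology, the top Chern class of the bundle is $f$. So $f=[Y]$ is a Schubert class, and $f\in R_+$. In $K$-theory, the Koszul complex gives $[\cO_Y]=\prod_i(1-x_i)^{a_{i-1}}=\phi_1(f)$.
\end{proof}

\begin{lem}\label{l:euler}
Let $\mathcal{E}\coloneqq V_k/F_{a_k}$, a vector bundle of rank $r=k-a_k$ on $Y$. Then
\[\sum_{p=0}^r(-1)^p[\textstyle\bigwedge^p\mathcal{E}]=e_r(z_1,\ldots,z_k)\quad\text{in }K(Y).\]
\end{lem}

\begin{proof}
Let $u$ be an indeterminate. As $[V_i/V_{i-1}]=1-z_i$, we have
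\[(1+u)^{a_k}\sum_pu^p[{\textstyle\bigwedge^p\mathcal{E}}]=\prod_{i=1}^k(1+u-uz_i).\]
Substitute $u=-c/(1+c)$ and multiply by $(1+c)^k$. This gives
\[\sum_p(-c)^p(1+c)^{r-p}[{\textstyle\bigwedge^p\mathcal{E}}]=\prod_{i=1}^k(1+cz_i).\]
Now compare the coefficients of $c^r$.
\end{proof}

We can now finish the proof. Since $a_{k(j)}\le b_{k(j)}<j$, the coordinate function $\epsilon_j^*$ vanishes on $F_{a_{k(j)}}$. Hence $(\epsilon_j^*)_j$ is a section of the bundle $\bigoplus_j(V_{k(j)}/F_{a_{k(j)}})^*$ on $Y$. Its zero scheme is $Y\cap Y'=X_w$. By Lemma \ref{l:codim}, the rank of the bundle equals the codimension of $X_w$ in the smooth variety $Y$, so the section is regular. Its Koszul complex, Lemmas \ref{l:Y} and \ref{l:euler}, and the projection formula give
\[[\cO_{X_w}]=\phi_1(f)\,g,\qquad g\coloneqq\prod_{j=1}^ne_{r(j)}(z_1,\ldots,z_{k(j)})\in R_+.\]
Since $g=\phi_0(g)$, this proves part (1). Part (2) follows from part (1), Theorem \ref{t:criterion} and \eqref{e:demazure}. \qed

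\subsection{Immediate consequences}

\begin{cor}
Let $w\in\mathcal{T}_n$ and $u_1,\ldots,u_m\in S_n$. Then the value of $\pi_w\big(\Sch_{u_1}(x)\cdots\Sch_{u_m}(x)\,x^\lambda\big)$ at $(1,\ldots,1)$ is a positive polynomial in $\lambda$.
\end{cor}

\begin{proof}
By \cite{HPSW}, the operator $\nabla\coloneqq\sum_i\partial/\partial z_i$ sends each Schubert polynomial to a nonnegative combination of Schubert polynomials. Hence the polynomial $\Sch_u(1+z_1,\ldots,1+z_n)=\exp(\nabla)\Sch_u$ represents an element of $R_+$. Its image under $\phi_1$ is $\Sch_u(x)$, so $\Sch_u(x)\in\mathcal{A}$. Now apply Theorem \ref{t:criterion} to $[\cO_{X_w}]\prod_j\Sch_{u_j}(x)$, and use \eqref{e:demazure}.
\end{proof}

In the case treated in \cite{JM}, the flow gives a formula without signs. Its top degree part is the chain formula for the degree of $X_w$ studied by Postnikov-Stanley \cite{PS}. At $\lambda=0$ it is a weighted count of chains of the kind found in \cite{GG,GT}.

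\begin{cor}
If $w$ avoids $312$, then
\[P_w(\lambda)=\frac1{\ell(w)!}\sum\ \prod_{v\lessdot v\tau_{ij}}(\lambda_i-\lambda_j+1+2d^-).\]
The sum runs over the saturated Bruhat chains from the identity to $w$, and the product over the covers in the chain.
\end{cor}

\begin{proof}
In the notation of the proof of Lemma \ref{l:codim}, avoiding $312$ means that $C=B$. Since $|B|=\sum_i(n-b_i)$, we get $X_w=Y'$. This is the zero scheme of a regular section of $\bigoplus_jV_{k(j)}^*$ on $X$. So its classes in cohomology and in $K$-theory are both $\prod_iz_i^{n-b_i}$, that is, $[\cO_{X_w}]=\Sch_{w_0w}$. By Lemma \ref{l:RR}, $P_w(\lambda)$ is the coefficient of $\Sch_w$ in $x^{\lambda+\rho}=\exp(U_{\lambda+\rho})(1)$. The formula follows from \eqref{e:U}, because $j-i+d^--d^+=1+2d^-$.
\end{proof}

\section{Geometric applications}

We now apply Theorem \ref{t:criterion} to subvarieties that are not defined by inclusions.

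\begin{thm}\label{t:special}
Let $w\in\mathcal{T}_n$, $1\le k\le n-1$, and $a_k<q\le a_k+b_k-k$. Put $j\coloneqq a_k+b_k-k-q+1$. Give
\[Z\coloneqq\{V_\bullet\in X_w\mid\dim(V_k\cap F_q)>a_k\}\]
the reduced structure, and suppose that it has codimension $j$ in $X_w$. Then
\begin{equation}\label{e:Z}
[\cO_Z]=x^{-\varpi_k}\,[\cO_{X_w}]\sum_{m\ge j}h_m(z_1,\ldots,z_k)\in x^{-\varpi_k}\mathcal{A},
\end{equation}
and $\chi(Z,\cL_\lambda)$ is positive.
\end{thm}

\begin{proof}
Write $h_m$ for $h_m(z_1,\ldots,z_k)$. On $X_w$, consider the natural map from $\mathcal{E}\coloneqq V_k/F_{a_k}$, of rank $r\coloneqq k-a_k$, to the trivial bundle $F_{b_k}/F_q$, of rank $c\coloneqq b_k-q$. Note that $j=c-r+1$. On $X_w$, the maximal minors of this map generate the same ideal as the $r\times r$ minors of $V_k\to\C^n/F_q$. On $X$, the latter minors generate the ideal of a Schubert variety. So the degeneracy scheme is an intersection of two Schubert varieties. It is therefore reduced, and equal to $Z$.

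Since $X_w$ is Cohen-Macaulay and $Z$ has codimension $c-r+1$, the Eagon-Northcott complex \cite{EN} resolves $\cO_Z$. As $[\det\mathcal{E}]=x^{-\varpi_k}$, we obtain
\[[\cO_Z]=1-x^{-\varpi_k}\sum_{p=0}^{j-1}(-1)^p\binom{c}{r+p}[\operatorname{Sym}^p\mathcal{E}]\]
on $X_w$. The sum over $p$ is the coefficient of $u^{j-1}$ in
\[(1+u)^c\sum_{p\ge0}(-u)^p[\operatorname{Sym}^p\mathcal{E}]=\frac{(1+u)^{c+a_k}}{\prod_{i=1}^k(1+u-uz_i)}=\sum_{m\ge0}h_m\,u^m(1+u)^{j-1-m}.\]
This coefficient is $h_0+\cdots+h_{j-1}$. Since $x^{\varpi_k}=\sum_{m\ge0}h_m$, the equality in \eqref{e:Z} follows. Membership in $x^{-\varpi_k}\mathcal{A}$ follows from Theorem \ref{t:main}\,(1) and $h_m\in R_+$. Theorem \ref{t:criterion} then gives the last assertion.
\end{proof}

\begin{ex}\label{x:special}
Take $w=w_0$, so that $a_k=0$ and $b_k=n$. For $1\le q\le n-k$, the locus $Z=\{V_k\cap F_q\ne0\}$ is irreducible of the expected codimension $n-k-q+1$. It equals $X_u$, where $u$ consists of $n,n-1,\ldots,n-k+2$, then $q$, and then the remaining values in decreasing order. Hence $P_u$ is positive. If $k,q\ge2$, then the values $n,\,q,\,n-k+1,\,1$ form the pattern $4231$, so $u\notin\mathcal{T}_n$.
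\end{ex}

\begin{cor}\label{c:general}
Let $Z_1,\ldots,Z_{m-1}$ be Schubert varieties indexed by elements of $\mathcal{T}_n$. Let $Z_m$ be either another such variety, or a locus $Z$ as in Theorem \ref{t:special}. For general $g_1,\ldots,g_m\in GL_n(\C)$, the polynomial $\chi(g_1Z_1\cap\cdots\cap g_mZ_m,\cL_\lambda)$ is positive.
\end{cor}

\begin{proof}
Every $Z_i$ is equidimensional and Cohen-Macaulay; for $Z$, this follows from the Eagon-Northcott resolution. By Kleiman's transversality theorem, general translates meet properly. A proper intersection of equidimensional Cohen-Macaulay subschemes of a smooth variety is Cohen-Macaulay, and its class in $K$-theory is the product of their classes \cite[Section 4.1]{Bri}. By Theorems \ref{t:main} and \ref{t:special}, this product lies in $x^{-\varpi_k}\mathcal{A}$ for some $0\le k\le n-1$. Now apply Theorem \ref{t:criterion}.
\end{proof}

\begin{rem}\label{r:limit}
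Each special Schubert condition contributes a factor $x^{-\varpi_k}$, as in \eqref{e:Z}. By Example \ref{x:sharp}, Theorem \ref{t:criterion} does not extend to two such factors. The pattern $2413$ causes a different difficulty: if it occurs, the count in Lemma \ref{l:codim} can fail, and the section used to compute $[\cO_{X_w}]$ need not be regular. Our argument therefore does not decide the conjecture for arbitrary $w$, nor even for all smooth Schubert varieties.
\end{rem}

\end{document}
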